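\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{main}{Main Theorem}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cox}{\operatorname{Cox}}

\title{The log Fano blowups of products of two projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the blowup of $\PP^m\times\PP^n$ in $s$ very general points is log Fano, with the single exception of seven points in $\PP^3\times\PP^4$. In particular, for $n\ge2$ the blowup of $\PP^1\times\PP^n$ is log Fano exactly when $s\le\max\{6,n+1\}$ or $(n,s)=(5,7)$.
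\end{abstract}

A log Fano variety is a Mori dream space, so its effective cone is rational polyhedral \cite{BCHM}. Let $X_{m,n,s}$ be the blowup of $\PP^m\times\PP^n$ in $s$ very general points. When there is one factor, or two factors of equal dimension, a Weyl group acts on the Picard group, and it is known which of these varieties are log Fano \cite{Muk,CT,AM,LP}:
\begin{itemize}
\item $X_{0,m,s}$ is log Fano if and only if $m=1$, or $s\le m+3$, or $m=3$ and $s\le7$, or $m\in\{2,4\}$ and $s\le8$;
\item $X_{n,n,s}$ is log Fano if and only if $s\le n+2$, or $s=n+3$ and $n\le4$, or $n=1$ and $s\le7$.
\end{itemize}

Factors of different dimensions were first considered by Grange--Postinghel--Prendergast-Smith \cite{GPP}. They proved that $X_{1,2,s}$ and $X_{1,3,s}$ are log Fano for $s\le6$, and ended with three questions asking which of the remaining $X_{1,n,s}$ are log Fano or Mori dream spaces. Later, Bolognesi--Massarenti--Poma \cite{BMP} showed that $X_{1,n,s}$ is log Fano for $s\le n+1$. Postinghel--Prendergast-Smith \cite{PP} did the same for $X_{m,m+1,s}$ with $s\le m+2$, and for $X_{2,3,5}$. In this paper we decide the log Fano property for every triple $(m,n,s)$ but one.

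\begin{main}
Let $1\le m\le n$ and $(m,n,s)\ne(3,4,7)$. Then $X_{m,n,s}$ is log Fano if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $s\le n+1$ and $X_{0,m,s}$ is log Fano;
\item[(b)] $s=n+2$, and $n\le\max\{4,m+1\}$ or $(m,n)\in\{(1,5),(3,5)\}$;
\item[(c)] $s=n+3$, and $n\le3$ or $(m,n)=(4,4)$;
\item[(d)] $(m,n,s)$ is one of $(1,1,5)$, $(1,1,6)$, $(1,1,7)$, $(1,2,6)$.
\end{enumerate}
\end{main}

This answers the log Fano part of all three questions of \cite{GPP}. The answer is not monotone in the dimensions: $X_{1,5,7}$ and $X_{3,5,7}$ are log Fano, while $X_{2,5,7}$ is not. We do not settle the case $X_{3,4,7}$, and we do not decide whether the varieties newly excluded here are Mori dream spaces.

In Section \ref{sec-pos} we build log Fano structures from determinants. Section \ref{sec-plane} treats $X_{1,n,n+2}$ by turning it into a family of blowups of the plane. The remaining varieties are ruled out using K3 surfaces in Section \ref{sec-k3} and curves of genus one in Section \ref{sec-ell}. Section \ref{sec-sum} assembles the proof.

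\section{Preliminaries}

We work over $\CC$, and $\PP(\cdot)$ denotes the space of lines. For singularities of pairs, inversion of adjunction and the connectedness theorem we refer to \cite{Kol}. A smooth projective variety $X$ is \emph{log Fano} if there is a klt pair $(X,\Delta)$ with $-K_X-\Delta$ ample. The log discrepancy of a divisorial valuation $\nu$ is written $A(\nu)$. On $X=X_{m,n,s}$, let $H_1,H_2$ be the two hyperplane classes and $E_j$ the exceptional divisor over $p_j$, so that
\[
-K_X=(m+1)H_1+(n+1)H_2-(m+n-1)\textstyle\sum E_j .
\]

\subsection*{Coordinates}
We use Gale dual coordinates, as in \cite{Muk,CT}. Vectors in $\CC^s$ are multiplied coordinatewise, $\one=(1,\dots,1)$, and $\delta_1,\dots,\delta_s$ is the standard basis. For $s>n$, a set of $s$ general points of $\PP^n$ is the image of the $\delta_j$ in $\PP(\CC^s/G)$, where $\dim G=s-n-1$. If this dimension is $1$, $2$ or $3$, we take respectively
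\[
G=\langle\one\rangle,\qquad G=\langle\one,t\rangle,\qquad G=U .
\]
Here $t\in\CC^s$ is general, and $U$ is the space of linear forms on $\CC^3$ evaluated at general vectors $q_1,\dots,q_s$. A form of bidegree $(d_1,d_2)$ on $\PP(\CC^s/G_1)\times\PP(\CC^s/G_2)$ is a polynomial $F(v,w)$ invariant under translation by $G_1\times G_2$. Its multiplicity at $p_j=(\delta_j,\delta_j)$ is $d_1+d_2$ minus its degree in $(v_j,w_j)$.

\subsection*{Complements and leading terms}
A \emph{complement} is an effective $\QQ$-divisor $\Delta\sim_\QQ-K$. A smooth projective variety is log Fano if and only if $-K$ is big and there is a klt complement. Complements on $X_{m,n,s}$ correspond crepantly to complements on $\PP^m\times\PP^n$ of multiplicity at least $m+n-1$ at each $p_j$.

If $d_1,d_2>0$ and some effective $\QQ$-divisor of bidegree $(d_1,d_2)$ has multiplicity greater than $\mu$ at every $p_j$, then $d_1H_1+d_2H_2-\mu\sum E_j$ is big. A \emph{general $\QQ$-member} of a linear system is the average of many general members. In checking the klt condition it may be replaced by the base ideal.

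A section of a line bundle $D$ vanishing to order exactly $j$ along a smooth subvariety $Z$ has a \emph{leading term}, which is a nonzero section of $\Sym^jN_Z^*\otimes D$. If $X$ is log Fano, a klt complement gives a section of some $-kK_X$ with
\begin{equation}\label{eq-klt}
j<k\operatorname{codim}Z .
\end{equation}

\subsection*{Reductions}
By \cite[Theorem 1.1]{GOST}, a smooth projective rational variety is log Fano if and only if its Cox ring is finitely generated and log terminal.

\begin{lemma}\label{lem-red}
\begin{enumerate}
\item[(a)] If $X_{m,n,s}$ is log Fano, so is $X_{m,n,s-1}$.
\item[(b)] If $m,n\ge2$ and $X_{m,n,s}$ is log Fano, so are $X_{0,m,s}$ and $X_{m-1,n-1,s-1}$.
\item[(c)] If $m\ge2$, $s\le n+1$ and $X_{0,m,s}$ is log Fano, so is $X_{m,n,s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because images of log Fano varieties are log Fano \cite{FG}.

For (b), write classes as $d_1H_1+d_2H_2-\sum m_jE_j$. The two Cox rings in question are the direct summands of $\Cox(X_{m,n,s})$ given by $d_2=0$ and by $m_s=d_1+d_2$. They are finitely generated and have rational singularities \cite{Bou}. Being factorial, they are log terminal.

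For (c), take the points of $\PP^n$ to be coordinate points. A form $\sum f_ay^a$ has multiplicity at least $m_j$ at $p_j$ exactly when each $f_a$ has multiplicity at least $m_j-d_2+a_j$ at the $j$-th point of $\PP^m$. Hence $\Cox(X_{m,n,s})=\Cox(X_{0,m,s})[y_1,\dots,y_{n+1}]$.
\end{proof}

\section{Log Fano structures from determinants}\label{sec-pos}

\subsection*{$m+3$ points in $\PP^m\times\PP^{m+1}$}
The determinants below are relatives of those in \cite{CT,PP}. We degenerate them in the spirit of \cite{SX}.

\begin{theorem}\label{thm-adj}
$X_{m,m+1,m+3}$ is log Fano for all $m\ge1$.
\end{theorem}
\begin{proof}
Put $s=m+3$, $G_1=\langle\one,t\rangle$ and $G_2=\langle\one\rangle$. Attach lists of vectors to blocks of indices as follows:
\[
\begin{array}{ll}
B_0=\{1,2\}: & (\one,v),\\
B_j=\{j,j+1,j+2\},\ 1\le j\le s-3: & (\one,v,w),\\
B_{s-2}=\{s-2,s-1\},\ B_{s-1}=\{s-1,s\}: & (\one,w),\\
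B_s=\{s\}: & (\one).
\end{array}
\]
For $r=0,1,2$, let $D_r$ be the determinant with rows indexed by $B_r\sqcup B_{r+3}\sqcup\cdots$, whose columns are $t^a$ times the vectors attached to $B_{r+3a}$, for $a\ge0$. Every list contains $\one$ and the last list in each chain does not contain $v$. So $D_r$ is invariant under $G_1\times G_2$. The product $F=D_0D_1D_2$ has the anticanonical bidegree $(s-2,s-1)$. Its degree in $(v_j,w_j)$ is at most $3$, and at most $2$ for $j=1$.

Normalise $v_1=v_s=w_1=0$, and use the coordinates $\alpha_j=v_{j+1}-v_j$ for $j\le s-2$ and $\beta_j=w_{j+1}-w_j$ for $j\le s-1$. Set $t_j=\tau^j$. The top coefficient of $D_r$ in $\tau$ is the product of the minors of its blocks. So $F$ degenerates to
\[
\pm\alpha_1\beta_{s-2}\beta_{s-1}\prod_{j=1}^{s-3}(\alpha_{j+1}\beta_j-\alpha_j\beta_{j+1}).
\]
Giving $\alpha_j$ weight $j$ and $\beta_j$ weight $0$, this degenerates further to the product of all the coordinates. By semicontinuity, $\{F=0\}$ is an lc complement for general $t$.

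Averaging over all orderings of the points gives an lc complement $\Delta$ on $\PP^m\times\PP^{m+1}$ of multiplicity greater than $2m$ at each $p_j$. So $-K_X$ is big. Adding a general divisor to $(1-\epsilon)\Delta$ gives a klt complement on $X$.
\end{proof}

\subsection*{6 points in $\PP^2\times\PP^3$}

\begin{theorem}\label{thm-236}
$X_{2,3,6}$ is log Fano.
\end{theorem}
\begin{proof}
Write $p_j=(x_j,\delta_j)$, with $x_j\in\CC^3$ and $\PP^3=\PP(\CC^6/\langle\one,t\rangle)$. For each $i$, the five vectors $(x_i\wedge x_j)\otimes(1,t_j)$ with $j\ne i$ lie in a $4$-dimensional space. Let $(\omega_{ij})_j$ be the relation among them, and put
\[
F_i=\sum_{j\ne i}\omega_{ij}\det(x,x_i,x_j)\,w_j .
\]
This bilinear form vanishes at all six points and is singular at $p_i$. Let $Q_i\subset\PP^3$ be the quadric cone through the six points with vertex $\delta_i$. The complement $\frac12\sum F_i+\frac1{12}\sum Q_i$ has multiplicity at least $\frac{49}{12}>4$ at each point, so $-K_X$ is big.

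For a triple $I$ of indices, let $\Pi_I\subset\PP^3$ be the plane through the other three points. We claim:
\begin{enumerate}
\item[(i)] the $F_i$ generate the ideal sheaf of $\{p_1,\dots,p_6\}$;
\item[(ii)] each complement $\Pi_I+\sum_{i\in I}F_i$ is lc.
\end{enumerate}
We use the specialisation $t_2=t_3=t_4=0$, under which the relations $\omega_i$ stay unique.

Take $x_2,x_3,x_4$ as coordinate points. If $i\in\{1,5,6\}$ and $x_i=(a,b,c)$, then up to scale
\[
F_i=bc\,X(w_4-w_3)+ac\,Y(w_2-w_4)+ab\,Z(w_3-w_2).
\]
These three forms are independent. The terms of $F_2,F_3,F_4$ involving $w_1,w_5,w_6$ have the same shape in the variables $w_j/t_j$. So the six $F_i$ are independent, and for general $t$ they span the bilinear forms through the points. The span of six general points of the Segre variety in $\PP^{11}$ meets it in just those reduced points, because a general $\PP^6$ meets it in reduced points in linearly general position. This proves (i).

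For (ii) take $I=\{1,2,3\}$. The intersection of the four divisors is the scheme of kernel vectors of the matrix $(\omega_{ij}\det(x,x_i,x_j))_{i\le3<j}$. In our specialisation its determinant defines the line $x_1x_4$ together with the conic through $x_1,x_2,x_3,x_5,x_6$. At a node of this cubic the matrix is locally equivalent to $\operatorname{diag}(1,1,yz)$ or $\operatorname{diag}(1,y,z)$, so the intersection is a curve with a node. There the product $\sigma$ of the four equations has the form $z_1z_2z_3\phi$, where $\phi\equiv z_4z_5$ modulo $(z_1,z_2,z_3)$. Modulo a large prime $p$, the monomial $(z_1\cdots z_5)^{p-1}$ therefore occurs in $\sigma^{p-1}$. So $\sigma^{p-1}$ defines a global Frobenius splitting \cite[Section 1.3]{BK}, and the pair is lc everywhere \cite{HW}. This proves (ii).

Let $\Lambda$ be a general $\QQ$-member of the quadrics through the six points of $\PP^3$. The base ideal $\mathfrak q$ is the ideal of those points. We show that the complement $\frac12\sum F_i+\frac12\Lambda$, which has multiplicity $4$ at each $p_j$, is klt. For a divisorial valuation $\nu$ put $a_i=\nu(F_i)$ and $c=\nu(\mathfrak q)$. If $c>0$, assume that $\nu$ is centred over $\delta_1$. Averaging (ii) over $I$ gives
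\[
A(\nu)\ge\tfrac12\textstyle\sum a_i+\tfrac12c .
\]
If equality holds, then all twenty inequalities are equalities. This forces $a_2=\dots=a_6=a$, $a_1=a+c$ and $A(\nu)=3a+c$. By (i) we have $a\le c$, so $c>0$, and (i) also gives $A(\nu)\ge 2a+3c>3a+c$. This is a contradiction.
\end{proof}

\subsection*{7 points in $\PP^3\times\PP^5$}
Let $\mathfrak p$ be the ideal of seven general points of $\PP^3$, and $\Lambda$ a general $\QQ$-member of the net of quadrics through them. Let $Q_j$ be the quartic which is triple at the $j$-th point and double at the others. The divisor $\Xi=\frac14\Lambda+\frac1{28}\sum Q_j$ has degree $\frac32$ and multiplicity $\frac{11}{14}$ at each point.

\begin{lemma}\label{lem-P3}
Every divisorial valuation $\nu$ over $\PP^3$ satisfies $A(\nu)>4\nu(\Xi)-\frac37\nu(\mathfrak p)$.
\end{lemma}
\begin{proof}
The claim is that $\Lambda+\frac17\sum Q_j+\frac57\sum E_j$ is klt on $X_{0,3,7}$. This threefold is a small resolution of a quartic double solid. The covering involution flops the $21$ lines through two of the points and the $7$ twisted cubics through six, and takes $E_j$ to $Q_j$; see \cite{DO}. These curves are disjoint and have normal bundle $O(-1)^{\oplus2}$. So the $Q_j$ are smooth and meet one another only along these curves, each of which lies on at most six of them.

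Thus $\frac17\sum Q_j+\frac57\sum E_j$ has multiplicity less than $1$, except where a flopping curve crosses some $E_i$. The crossing is transverse, so there $\frac17\sum Q_j|_{E_i}$ has multiplicity at most $\frac67$, and inversion of adjunction applies. Finally, the only base point of the net is a reduced point away from the $E_i$ and the flopping curves, so adding $\Lambda$ keeps the pair klt.
\end{proof}

\begin{theorem}\label{thm-357}
$X_{3,5,7}$ is log Fano.
\end{theorem}
\begin{proof}
Take $G_1=U$ and $G_2=\langle\one\rangle$. Writing $\det_j$ for a determinant with row $j$ omitted, put
\[
\Theta=\det(U,Uw,v),\qquad \psi_j=\det\nolimits_j(U,Uw).
\]
Let $N_j$ be a general $\QQ$-member of the net $\det_j(U,U'w,v)$, where $U'\subset U$ has dimension $2$. The divisor $\Theta$ has bidegree $(1,3)$ and multiplicity $3$ at each point. The divisor $N_j$ has bidegree $(1,2)$, multiplicity $3$ at $p_j$, and multiplicity $2$ at the other points. So we have two complements on $X$:
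\[
\Delta=\Theta+\tfrac3{14}\textstyle\sum N_j+\Xi,\qquad
\Delta_0=\tfrac23\Theta+\tfrac27\sum N_j+\tfrac1{21}\sum Q_j .
\]

Specialise $U$ to $\langle\one,t,t^2\rangle$ and degenerate $t$ as in Theorem \ref{thm-adj}. Then $\psi_1\psi_7$ degenerates to $\prod_{j=1}^6(w_{j+1}-w_j)$. So $\{\psi_i\psi_j=0\}$ is lc on $\PP^5$ for $i\ne j$. In particular the $\psi_j$ are coprime, and $\Theta=\sum\pm\psi_jv_j$ is irreducible.

We claim that $\Delta$ is plt near $\Theta$. The substitution $v=gw$, with $g\in U$, is a birational map $\PP^2\times\PP^5\dashrightarrow\Theta$. It takes the residue of $dv\,dw/\Theta$ to $\pm\,dg\,dw$, and a member of the $j$-th net to $\psi_j$ times a linear form in $g$. By inversion of adjunction it suffices to show that
\[
\tfrac3{14}\textstyle\sum\{\psi_j=0\}+\Xi(gw)
\]
is klt on $\PP^2\times\PP^5$. Let $\nu$ be a divisorial valuation, and $\nu'$ its restriction to $\CC(\PP^3)$. Put
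\[
a=\max_j\nu(\psi_j),\qquad a'=\min_j\nu(\psi_j),\qquad c=\nu'(\mathfrak p),
\]
and let $b$ be the value of $\nu$ on the ideal generated by the four coordinates of $gw\in\CC^7/U$.

The $\pm\psi_j$ are the values at the seven points of a linear form on $\CC^7/U$ which vanishes at $gw$. Any four of the points span this space. Hence
\begin{equation}\label{eq1}
\textstyle\sum\nu(\psi_j)\le3a+4a',\qquad a-a'\ge c .
\end{equation}
For every $w\in\PP^5$, some coordinate of $gw$ is a nonzero linear form in $g$, so its zero locus is locally smooth over $\PP^5$. Since $\{\psi_i\psi_j=0\}$ is lc, we get
\begin{equation}\label{eq2}
A(\nu)\ge a+a'+b .
\end{equation}
For every $g\ne0$ the map $w\mapsto gw$ is onto $\CC^7/U$. So $(g,w)\mapsto gw$ is smooth, and blowing up the origin of $\CC^7/U$ gives
\begin{equation}\label{eq3}
A(\nu)\ge4b+A(\nu')\ge4b+4\nu'(\Xi)-\tfrac37c .
\end{equation}
Add $\frac34$ of \eqref{eq2} to $\frac14$ of \eqref{eq3} and use \eqref{eq1}:
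\[
A(\nu)\ge\tfrac3{14}\textstyle\sum\nu(\psi_j)+\tfrac74b+\nu'(\Xi).
\]
Now $\nu(\Xi(gw))=\frac32b+\nu'(\Xi)$, so the klt inequality follows if $b>0$. If $b=0$, then \eqref{eq3} is strict: by Lemma \ref{lem-P3} when $\nu'$ is nontrivial, and because $A(\nu)>0$ otherwise. This proves the claim.

The divisor $\Theta+\frac1{14}\sum Q_j$ shows that $-K_X-\Theta$ is big. So there is an effective $\Gamma\ge\Theta$ with $-K_X-\Gamma$ ample. After taking a convex combination with $\Delta_0$, we may assume that $\Theta$ has coefficient exactly $1$ in $\Gamma$. For small $\epsilon>0$ the boundary $(1-\epsilon)\Delta+\epsilon\Gamma$ is plt near $\Theta$, hence plt everywhere by the connectedness theorem. Lowering the coefficient of $\Theta$ slightly gives a log Fano structure.
\end{proof}

\section{Blowups of $\PP^1\times\PP^n$ in $n+2$ points}\label{sec-plane}

Let $s=n+2\ge5$ and $p_j=(t_j,\delta_j)$. Let $Y_s\to\PP(\CC^s/\langle\one,t\rangle)$ be the smooth family whose fibre over $z$ is the projective plane, with affine coordinates $(x,y)$, blown up at the points $(t_j,z_j)$. Here $(y,z)$ is taken up to scaling and up to the translations $(y,z)\mapsto(y+a+bx,\,z+a\one+bt)$. We call the degree in $(y,z)$ the \emph{weight}, and write $H$ for the hyperplane class of the base.

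A section of $-kK_{Y_s}$ is a translation-invariant polynomial $F(x,y,z)$ of weight $(s-1)k$ and of degree at most $3k$ in $(x,y)$, with multiplicity at least $k$ at each $(t_j,z_j)$.

\begin{lemma}\label{lem-plane}
$X_{1,n,n+2}$ and $Y_{n+2}$ are isomorphic in codimension one. If $s\ge6$ and $Y_s$ is log Fano, so is $Y_{s-1}$.
\end{lemma}
\begin{proof}
Put $w_j=(z_j-y)/(t_j-x)$. Then $(x,y,z)\mapsto(x,w)$ is an isomorphism in codimension one over $\PP^1\setminus\{t_1,\dots,t_s\}$. It takes the divisor of lines $x=t_j$ to $E_j$, and the $j$-th exceptional divisor to the divisor of class $H_1-E_j$.

Let $e$ be the equation of the last exceptional divisor of $Y_s$. Its complement is, up to codimension two, the total space of the line bundle $H$ on $Y_{s-1}$. So $\Cox(Y_s)[e^{-1}]=\Cox(Y_{s-1})[z_s,e^{\pm1}]$, which gives the second statement.
\end{proof}

Fix a general $t_0\in\CC$. A cubic $(x-t_0)y^2+f_2(x)y+f_3(x)$ becomes, after a unique translation,
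\begin{equation}\label{eq-cubic}
(x-t_0)y^2+2u_0y=g_3(x).
\end{equation}
With $\eta=(x-t_0)y+u_0$ and $f=u_0^2+(x-t_0)g_3$, this reads $\eta^2=f(x)$. Setting $z_j=(u_j-u_0)/(t_j-t_0)$, pairs consisting of a configuration $z$ and such a cubic through it are parametrised by
\[
B_s=\{u\in\PP^s : u_j^2=f(t_j)\ (0\le j\le s)\text{ for some $f$ of degree}\le4\}.
\]
This is a smooth complete intersection of $s-4$ quadrics, finite over the $\PP^4$ of quartics $f$.

\subsection*{7 points}

\begin{theorem}\label{thm-157}
$X_{1,5,7}$ is log Fano.
\end{theorem}
\begin{proof}
Let $\gamma_7$ be the determinant of the functions $1,x,x^2,x^3,y,xy,x^2y,(x-t_0)y^2$, evaluated at $(x,y)$ and at the seven points. It has weight $5$, so its divisor $G$ has class $-K_{Y_7}-H$. As $G$ is big on the general fibre, $-K_{Y_7}$ is big.

The component of $G$ dominating the base is birational to the double cover $\widetilde G=\{\eta^2=f(x)\}$ of $B_7\times\PP^1$. Regard the coefficients of the cubic as variables, and take the residue along the eight equations saying that it passes through $(x,y)$ and the seven points. Eliminating the coefficients gives the residue of $dx\,dy\,dz/\gamma_7$. Eliminating $y$ and $z$ instead gives, modulo translations, a constant times
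\[
\frac{df\wedge dx}{\eta\,u_0\cdots u_7},
\]
where $df$ is the volume form on the space of quartics. This is a nowhere vanishing section of $K_{\widetilde G}\otimes O_{B_7}(1)$. So, if $\Lambda$ is a general $\QQ$-member of $|H|$, the pair obtained from $G+\Lambda$ by adjunction is klt provided $(\widetilde G,I)$ is klt, where $I$ is the ideal generated by the coordinates of $z\in\CC^7/\langle\one,t\rangle$.

The variety $\widetilde G$ is a finite cover of $\PP^4\times\PP^1$, ramified to order two over $D=\{f(x)=0\}$ and the $D_j=\{f(t_j)=0\}$. The divisor $D+\sum D_j$ has simple normal crossings away from $x\in\{t_0,\dots,t_7\}$. Near $x=t_j$ it is the sum of a simple normal crossing divisor and the smooth divisor $D_j$. So half of it is klt, and $\widetilde G$ is klt.

On $B_7$ the ideal $I$ defines the plane $\{u_j=q(t_j):\deg q\le2\}$. Its preimage $\{\eta^2=q(x)^2\}$ has normal crossings and is a local complete intersection of codimension two in $\widetilde G$. By inversion of adjunction $(\widetilde G,I^2)$ is lc, and hence $(\widetilde G,I)$ is klt.

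Thus $(Y_7,G)$ is plt near the dominating component. Any other component would meet this one, so $G$ is irreducible and $(Y_7,G)$ is plt. If $G'$ comes from another value of $t_0$, then $\frac12(G+G')+\Lambda$ is a klt complement.
\end{proof}

\subsection*{8 points}

\begin{theorem}\label{thm-168}
On $X_{1,6,8}$ we have $h^0(-kK)=1$ for all $k\ge0$. In particular $X_{1,6,8}$ is not log Fano.
\end{theorem}
\begin{proof}
Let $\gamma$ be the determinant of the nine monomials of degree at most $3$ other than $y^3$, evaluated at $(x,y)$ and at the eight points. It has weight $7$, so it is a section of $-K_{Y_8}$.

We first check that $\gamma$ is irreducible. For general $z$ it defines an irreducible cubic, so we only have to exclude a factor $P(z)$. Such a factor is translation invariant, so it involves two variables, say $z_7$ and $z_8$. Then $\gamma/P$ has degree at most $1$ in $z_7$. The top coefficient of $\gamma$ in $z_8$ is the irreducible polynomial $\pm\gamma_7$, formed with $t_0=t_8$. So $\gamma_7$ divides the top coefficient of $\gamma/P$. But $\gamma_7$ has degree $2$ in $z_7$, a contradiction.

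It now suffices to show that, for $k>0$, every section $F$ of $-kK_{Y_8}$ vanishes on $\{\gamma=0\}$. As $t_0$ varies, the cubics \eqref{eq-cubic} sweep out this divisor. So suppose that $F$ does not vanish on the family of cubics over $B_8$.

Outside a subset of codimension two in $B_8$, the cubic $C$ is integral and the eight points are smooth on it. Let $\gamma'$ be the determinant formed like $\gamma$, but omitting $xy^2$ instead of $y^3$. It has weight $8$. Its nine monomials are a basis of $H^0(O_C(3))$, on which the eight points impose independent conditions. So $\gamma'$ cuts out on $C$ the eight points and one further smooth point $o$.

The function $F/(\gamma')^k$ on $C$ has weight $-k$ and no pole outside $o$. Let $i\ge0$ be the order of its pole on the general cubic. The generator $dx/\eta$ of $\omega_C$ has weight $-1$ and trivialises the cotangent line at $o$. In this trivialisation the coefficient of order $-i$ at $o$ is a nonzero section of $O_{B_8}(-k-i)$, regular in codimension one. This is impossible.
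\end{proof}

\section{K3 surfaces in blowups}\label{sec-k3}

\begin{lemma}\label{lem-obs}
Let $\Sigma$ be a smooth K3 surface in a smooth projective variety $X$, and $B$ an effective divisor on $\Sigma$ with negative definite support. Suppose that $N=N_{\Sigma/X}$ has a filtration by subbundles whose graded pieces are subsheaves of direct sums of copies of $O(B)$. Then $X$ is not log Fano.
\end{lemma}
\begin{proof}
Suppose it is, and let $L$ be an effective ample divisor. The reduction of $X$ modulo a large prime $p$ is globally $F$-regular \cite{SS}, so $O_X\to F^e_*O_X(L)$ splits for some $e$. Let $I$ be the ideal of $\Sigma$. Tensoring with $O_\Sigma$ shows that $H^2(O_\Sigma)\ne0$ injects into $H^2(O_X(L)\otimes O_X/I^{[p^e]})$.

The last sheaf is filtered by quotients of the bundles $(N^*)^{\otimes i}(L)$. Their groups $H^2$ are dual to $H^0(N^{\otimes i}(-L))$, which vanishes because $iB-L$ is never effective. This is a contradiction.
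\end{proof}

\subsection*{Four threefolds}
For $n=2,3,4$, let $V_n\subset\PP^1\times\PP^n$ be a general intersection of $n-2$ divisors of bidegree $(1,1)$. It is a $\PP^2$-bundle over $\PP^1$ with balanced splitting type. Let $V_*=\PP(O\oplus O(-2))$ over $\PP^2$.

\begin{lemma}\label{lem-k3}
Let $Z$ be the blowup of $V_n$ in seven general points, or of $V_*$ in eight. Then $|-K_Z|$ is a pencil, its general member $\Sigma$ is a smooth K3 surface, and $B=-K_Z|_\Sigma$ is effective with negative definite support.
\end{lemma}
\begin{proof}
We construct a specialisation $Z_0$ of $Z$ with a smooth anticanonical divisor $\Sigma$, on which $B$ is a $(-2)$-curve, or a chain of two $(-2)$-curves whose classes come from $Z_0$. Then $h^0(-K_{Z_0})=2$ and $h^1(-K_{Z_0})=h^1(B)=0$, so $\Sigma$ and these curves deform with $Z_0$. We use the fact that every even hyperbolic lattice of rank at most $10$ is the Picard lattice of a K3 surface \cite[Corollary 2.9]{Mor}. Below, the $e_j$ have square $-2$ and are orthogonal to each other and to the other generators.

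\emph{The case $V_n$.} Take the lattice $\langle H,F,e_1,\dots,e_7\rangle$ with $H^2=2n-2$, $H\cdot F=3$ and $F^2=0$. After reflections, $F$ defines a genus one fibration whose reducible fibres have components $e_j$ and $F-e_j$. The class $H$ contracts the $e_j$ to nodes and embeds the resulting surface as an anticanonical divisor in a $\PP^2$-bundle. The direct image of $O(H)$ has degree $n-2$, so this bundle is a specialisation of $V_n$. Let $Z_0$ be its blowup at the nodes. Then
\[
B=3H+(4-n)F-2\textstyle\sum e_j .
\]
For $n=4$ we have $B=R_1+R_2$, where $R_1=H+F-\sum e_j$, $R_2=2H-F-\sum e_j$ and $R_1\cdot R_2=1$.

Let $R=kH+lF-\mu\sum e_j$ stand for $B$ if $n\le3$, and for $R_1$ or $R_2$ if $n=4$. It has square $-2$, is effective, and is positive on all curves in fibres. Choose a component $r=aH+bF-\sum c_je_j$ with $R\cdot r<0$. Then $r^2=-2$ and $0<a\le k$. If $a=k$, then $R-r$ is supported in fibres, and $r^2=-2$ forces $r=R$. In general, squaring $r-\frac akR\in F^\perp$ gives
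\[
\sum_j\Bigl(c_j-\frac{a\mu}k\Bigr)^2\le1-\frac ak+\frac{a^2}{k^2}.
\]
Suppose $a<k$. For $R=R_2$ the left side is at least $\frac74$, which is too large. For $R=B$ the inequality forces all $c_j=1$, and then $r^2=-2$ has no solution with $n\le3$. So $R$ is irreducible.

\emph{The case $V_*$.} Take $\langle h,R,e_1,\dots,e_8\rangle$ with $h^2=2$, $h\cdot R=1$ and $R^2=-2$. Put $\rho=2R-h$, so that $\rho^2=-10$ and $\rho\cdot h=0$. The elements of the lattice are
\[
r=\tfrac12(dh+k\rho)-\textstyle\sum c_je_j,\qquad d\equiv k\pmod 2,
\]
and $d=h\cdot r$. The only roots with $d=0$ are $\pm e_j$, and no isotropic class has $d=1$. So after reflections $h$ gives a double cover of $\PP^2$ branched in a sextic with eight nodes, and $R$ lies over a tritangent line $\ell$ missing the nodes. Write the sextic as $c^2-4\ell q$. The double plane is then the anticanonical surface $\ell z^2+cz+q=0$ in $V_*$. Blowing up its nodes gives $Z_0$, and
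\[
B=5h+2R-2\textstyle\sum e_j=6h+\rho-2\sum e_j,\qquad B^2=-2 .
\]
Let $r$ be a component of $B$ with $B\cdot r<0$, so that $1\le d\le12$. Squaring $r-\frac d{12}B$ gives
\[
5\bigl(k-\tfrac d6\bigr)^2+4\textstyle\sum_j\bigl(c_j-\tfrac d6\bigr)^2\le3+\bigl(1-\tfrac d6\bigr)^2 .
\]
This fails if $\frac d6$ has distance at least $\frac13$ from the integers. By the parity of $k$ it also fails for $d=1,6,11$. For $d=5,7$ it forces $k=c_j=1$, and then $r^2=\mp6$. So $d=12$. Now $B-r$ is a sum of curves $e_j$, and $r^2=-2$ gives $r=B$.
\end{proof}

\subsection*{Applications}

\begin{theorem}\label{thm-1n7}
$X_{1,2,7}$, $X_{1,3,7}$ and $X_{1,4,7}$ are not log Fano.
\end{theorem}
\begin{proof}
Seven general points of $\PP^1\times\PP^n$ are general points of some $V_n$. This gives $\Sigma\subset Z\subset X$ with $N_{\Sigma/Z}=O(B)$ and $N_{Z/X}|_\Sigma=O(H+F-\sum e_j)^{\oplus(n-2)}$. For $n=3,4$ the difference $B-(H+F-\sum e_j)$ is effective by Riemann--Roch. Now apply Lemma \ref{lem-obs}.
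\end{proof}

\begin{theorem}\label{thm-2n}
$X_{2,5,7}$ and $X_{2,6,8}$ are not log Fano.
\end{theorem}
\begin{proof}
Write $p_j=(q_j,\delta_j)\in\PP^2\times\PP(\CC^s/\langle\one\rangle)$, and let $U\subset\CC^s$ be the space of linear forms evaluated at the $q_j$. Put $T=\langle\one,t\rangle$ with $t$ general if $s=7$, and $T=U$ if $s=8$. The span $UT$ of products has dimension $6$. Choose a general $g\in(UT)^\perp$; all its entries are nonzero. The space $W=(gT)^\perp$ has dimension $5$ and contains $U$. Define
\[
V=\{(x,w):\ \ell w\in W\text{ for all $\ell\in U$ vanishing at }x\}.
\]
The map $w\mapsto gw$ from $\CC^s/\langle\one\rangle$ to $(UT)^*$ is surjective, with kernel of dimension $s-7$. If $s=7$, it identifies $V$ with the graph of the projection from the Segre threefold to $\PP^2$, so $V\cong V_2$ and $p_j=(t_j,q_j)$. If $s=8$, then $V\cong V_*$ resolves a cone over the Veronese surface. The fibre coordinates of the $p_j$ form the vector orthogonal to $g$ that is unique up to scaling and adding conics. In both cases the $p_j$ are general points of $V$.

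Let $Z$ be the proper transform of $V$, and $L=H_1+2H_2-2\sum E_j$. In both cases $L|_Z=-K_Z$. If $\ell_1,\ell_2$ span the forms vanishing at $x$, the coordinates of
\[
\ell_1w\wedge\ell_2w\in\textstyle\bigwedge^2(\CC^s/U)
\]
are sections of $L$. Where they do not all vanish they define a map to a Grassmannian, whose scheme-theoretic fibre over $W/U$ is $V$.

They do not all vanish at a general point of $V$. Indeed, the pairs $(\ell,w)$ with $\ell w\in U$ form a $\PP^1$-bundle over $\PP(U)$, so such $w$ fill at most a fixed threefold. On the other hand, the image of $V$ in the second factor is a threefold that varies with our choices: for $s=7$ it determines the cross-ratios of the $t_j$, and for $s=8$ its vertex moves with $g$.

So $N^*_{Z/X}\otimes L$ is generically generated by global sections. For a general $\Sigma\in|-K_Z|$, the bundle $N_{Z/X}|_\Sigma$ therefore embeds in a sum of copies of $O(B)$. Lemma \ref{lem-obs} applies.
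\end{proof}

\section{Curves of genus one in blowups}\label{sec-ell}

\subsection*{Points on an elliptic curve}
If $-K_X$ is big for very general points, then by semicontinuity some class $D=-kK_X-H_2$ is effective for every configuration of distinct points. We use freely that tensor and symmetric products of semistable bundles on a curve are semistable.

\begin{theorem}\label{thm-ell}
The anticanonical classes of $X_{1,5,8}$, $X_{2,3,7}$ and $X_{4,5,8}$ are not big.
\end{theorem}
\begin{proof}
Embed $\PP^1\times\PP^1$ in $\PP^1\times\PP^5$ by $O(1,0)$ and $O(2,1)$. The image is a complete intersection of four divisors of bidegree $(1,1)$. So the normal bundle of a smooth curve $C$ of type $(2,2)$ is filtered by line bundles of degree $8$. After blowing up eight points of $C$, it becomes semistable of degree $0$. Taking leading terms shows that effective divisors are nonnegative on $C$. But $D\cdot C<0$.

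Now let $(m,s)$ be $(2,7)$ or $(4,8)$. Let $C\subset\PP^{m+1}$ be an elliptic normal curve, and $V\subset\PP^m\times\PP^{m+1}$ the graph of the projection from a point $o\in C$. Blow up $s$ general points of $C\subset V$ to get $C\subset Z\subset X_0$. The bundle
\[
N_{C/Z}=N_{C/\PP^{m+1}}(-o-\textstyle\sum p_j)
\]
has degree $0$ and is semistable \cite{EL}. The normal bundle of $V$ is $N_0=T_{\PP^m}(-1)\boxtimes O(1)$. Since $C$ projects to an elliptic normal curve in $\PP^m$, the bundle $N=N_{Z/X_0}|_C$ is stable, of rank $m$ and degree $-3$. In particular $-K_{X_0}\cdot C=-3$.

Move the points with general velocities, to get a family $\mathcal X$ over a curve with special fibre $X_0$. Then $\cE=N_{Z/\mathcal X}|_C$ is an extension $0\to N\to\cE\to O_C\to0$. Its class is the image of the velocities under the coboundary map $\bigoplus N_0|_{p_j}\to H^1(N)$. This map is surjective because $H^1(N_0|_C)=0$, so the extension is general.

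We claim that $\cE$ is semistable. By the stability of $N$, a destabilising subbundle either splits the extension, or else $m=4$ and it is an extension of $O_C$ by a line subbundle $M\subset N$ of degree $-1$. Such $M$ form a $1$-dimensional family and have $h^1(M)=1$. Since $h^1(N)=3$, the general class does not come from any of them.

Choose a section of $D$ on $\mathcal X$ not vanishing identically on $X_0$, and let $j$ be its order along $Z$. A general fibre $\PP^m$ of $X_0\to\PP^{m+1}$ meets $Z$, so $j\le k(m+1)$. Taking the leading term along $Z$, and then along $C$, gives
\[
0\le D\cdot C+\frac{3j}{m+1}\le-H_2\cdot C ,
\]
a contradiction.
\end{proof}

\subsection*{A vector bundle on a del Pezzo surface of degree 1}
Let $S$ be the blowup of $\PP^2$ in general points $q_1,\dots,q_8$, with line class $h$ and exceptional curves $e_j$. Put $\deg D=-K_S\cdot D$. Let $\cC$ be the rank $5$ bundle whose fibre at $x$ is the space of conics through $x$. Evaluation at $q_j$ is a surjection $\cC\to O(-e_j)$. No conic contains six of the points, so $\cC$ is a subbundle of the sum of any seven of these line bundles. Define
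\[
\cR=\Bigl(\bigoplus O(-e_j)\big/\cC\Bigr)^*\subset\bigoplus O(e_j),\qquad
\cR_j=\ker\bigl(\cR\to O(e_j)\bigr).
\]
The bundle $\cR$ has rank $3$ and determinant $\sum e_j-2h$. The maps $\cR\to O(e_j)$ are surjective. They do not split, because $H^0(e_i-e_j)=0$ for $i\ne j$. The relations among the values of conics at the $q_j$ form a $2$-dimensional space $J\subset H^0(\cR)$.

\begin{lemma}\label{lem-R}
There is a contraction $\pi_j\colon S\to\PP^2$ of eight curves, one of which is $e_j$, to general points, such that $\cR_j(-e_j)\cong\pi_j^*\Omega_{\PP^2}(1)\otimes O(-K_S)$.
\end{lemma}
\begin{proof}
The bundle $\cR_j$ is pulled back from the blowup $S'$ of the other seven points, and we work there. The relation among those seven points is a nowhere vanishing section. So $\cR_j$ is an extension of $O(\sum e_i-2h)$ by $O$. It is nonsplit, again because no conic contains six of the points.

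Let $\pi\colon S'\to\PP^2$ be the blowdown composed with the Geiser involution, given by $8h-3\sum e_i$. Seven general points are the zero scheme of a section of $\Omega(4)$. So $\pi^*\Omega(1)\otimes O(-K_{S'})$ has a nowhere vanishing section, and its determinant is $\sum e_i-2h$. It has splitting type $(3,2)$ on lines, so this extension is nonsplit too. As $h^1(2h-\sum e_i)=1$, the two bundles are isomorphic.
\end{proof}

Let $\cL$ be the tautological line subbundle on $\PP(\cR)$.

\begin{lemma}\label{lem-gamma}
The divisor $\PP(\cR_8)\subset\PP(\cR)$ is covered by curves $\gamma$ of genus one which push forward to the class $-4K_S$. On the general one, $\cL$ has degree $4$ and $\cR/\cL$ is semistable of slope $2$.
\end{lemma}
\begin{proof}
Let $h'$ and $e_i'$ be the line class and exceptional curves of $\pi_8$. By Lemma \ref{lem-R}, $Z=\PP(\cR_8)$ is the blowup of the flag threefold along eight fibres. So $(-K_Z)^3=48-8\cdot6=0$ and $h^0(-K_Z)\ge27-8\cdot3=3$.

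For each $i$, the bundle $\pi_8^*T(-1)$ has line subbundles $O(e_i')$ and $O(\sum_{k\ne i}e_k'-2h')$. They define sections $D_i$ and $D_i'$ of $Z\to S$, with $D_i+D_i'\in|-K_Z|$. The intersections $D_i\cap D_j$ and $D_i'\cap D_j'$ lie over the $(-1)$-curves
\[
h'-e_i'-e_j'\qquad\text{and}\qquad 5h'-2\textstyle\sum e_k'+e_i'+e_j'
\]
respectively. In each family the curves for $\{i,j\}$ and $\{i,k\}$ are disjoint. So no three $D_i$ meet, no three $D_i'$ meet, and $|-K_Z|$ is free.

On both $D_i$ and $D_i'$ the class $-K_Z$ defines a conic bundle, and it has degree $2$ on $D_i\cap D_i'$. Hence $h^0(-K_Z)=3$ and $Z\to\PP^2$ has connected fibres. Let $\gamma$ be a general fibre. It has genus one, and a computation on the flag threefold gives $h'\cdot\gamma=12$, $e_i'\cdot\gamma=4$ and $\cL\cdot\gamma=4$.

On $\gamma$ the bundle $\cR/\cL$ has degree $4$, and its subbundle $\cR_8/\cL$ has degree $0$. The relation $c^0\in J$ with $c^0_8=0$ is a nonzero section of $\cR_8/\cL$, so it vanishes nowhere. Thus $J$ generates $\cR/\cL$ generically.

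Suppose that $\cR/\cL$ has a quotient line bundle of degree at most $1$. Some nonzero $c\in J$ maps to zero in it, so $c$ vanishes on a divisor of degree at least $3$ on $\gamma$. In particular $c_8\ne0$. The zero scheme of $c$ in $Z$ is then a horizontal curve $e_8\times\{\mathrm{pt}\}$ in the trivial $\PP^1$-bundle over $e_8$. This curve has anticanonical degree $1$, so it meets $\gamma$ in length at most $1$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor-van}
Let $D$ be a line bundle on $S$ and let $a,j\ge0$. If either of the bundles
\[
\Sym^j(\cR\oplus\cR)\otimes D,\qquad
\Sym^a\bigl(\cR^*(e_7)\bigr)\otimes\Sym^j\bigl(\cR_7^*(e_7)\bigr)\otimes D
\]
has a nonzero section, then $j\ge-2\deg D$.
\end{corollary}
\begin{proof}
On $\PP(\cR)$ the section gives a nonzero section of
\[
\Sym^j\bigl((\cR/\cL)^{\oplus2}\bigr)\otimes D,\quad\text{respectively}\quad
\bigl(\cL^{-1}(e_7)\bigr)^{a}\otimes\Sym^j\bigl(\cR_7^*(e_7)\bigr)\otimes D .
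\]
In the first case this holds because any two vectors of $\cR^*$ lie in a plane. The divisor $\PP(\cR_8)$ has class $e_8-\cL$, of degree $0$ on $\gamma$. Divide by the largest possible power of its equation, and restrict to a general $\gamma$.

On $\gamma$ the map $\cL\to O(e_7)$ is a nonzero map between line bundles of degree $4$. So it is an isomorphism, and $\cR_7\cong\cR/\cL$. In both cases we obtain a nonzero section of a semistable bundle of slope $2j+4\deg D$.
\end{proof}

\subsection*{7 points in $\PP^2\times\PP^4$}

\begin{theorem}\label{thm-247}
$X_{2,4,7}$ is not log Fano.
\end{theorem}
\begin{proof}
Write $p_j=(x_j,\delta_j)$ with $\PP^4=\PP(\CC^7/\langle\one,t\rangle)$. Let $g$ be the relation among the seven vectors $x_j\otimes(1,t_j)$. Then $w\mapsto\sum g_jw_jx_j$ is the projection of $\PP^4$ from a line $\ell$, and it takes $\delta_j$ to $x_j$. So we may take the $p_j$ to be very general points on the graph $V$ of this projection. Its proper transform $Z$ has normal bundle $N_Z=T_{\PP^2}(-1)\otimes O(H_2-\sum E_j)$.

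Suppose that $X$ is log Fano. By \eqref{eq-klt}, the bundle $\Sym^jN_Z^*\otimes O(-kK_X)$ has a nonzero section for some $j<2k$. By semicontinuity, for suitable $j$ and $k$ this holds for any seven distinct points of $V$.

Specialise the points to general points of a smooth cubic scroll $S_0\subset\PP^4$ having $\ell$ as a ruling. The proper transform of $S_0$ in the special fibre $Z_0$ is a general del Pezzo surface $S$ of degree $1$. Let $h'$ be the line class, $e_0'$ the directrix, and $e_1',\dots,e_7'$ the other exceptional curves. On $S$ we have $H_1=h'$, $H_2=2h'-e_0'$ and $\ell=h'-e_0'$. The three quadrics defining the scroll give $N_{S_0/\PP^4}^*(2H_2)=T_{\PP^2}(-1)$. Therefore
\[
N_{S/Z_0}\cong N_{Z_0}|_S\cong N:=\Omega_{\PP^2}(1)\otimes O(-K_S),\qquad
-K_X|_S=13h'-5\textstyle\sum_{i=0}^7e_i' .
\]
Move the points in $V$ with general velocities, to get a family $\mathcal Z$ over a curve. Then $N_{S/\mathcal Z}$ is an extension of $O$ by $N$. It is nonsplit, as in Theorem \ref{thm-ell}, because $h^1(\Omega(4)\otimes O(-e_0'))=0$ and $h^1(N)=16-15=1$. By Lemma \ref{lem-R} we may present $S$ so that $N=\cR_7(-e_7)$. Uniqueness of the nonsplit extension then gives $N_{S/\mathcal Z}=\cR(-e_7)$.

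Take a nonzero section of our bundle over $\mathcal Z$. Its leading term along $S$ is a section of the second bundle in Corollary \ref{cor-van}, with $\deg D=-k$. So $j\ge2k$, a contradiction.
\end{proof}

\subsection*{8 points in $\PP^4\times\PP^6$}

\begin{theorem}\label{thm-468}
$X_{4,6,8}$ is not log Fano.
\end{theorem}
\begin{proof}
Take $G_1=U$ and $G_2=\langle\one\rangle$. Let $S$ be the blowup of the points $q_j$, and put $\xi_i=H_i-\sum E_j$. On $X$ the vectors $v$ and $w$ span line subbundles $O(-\xi_i)\subset\bigoplus O(E_j)/G_i$. Multiplication by $w$ gives a map of bundles of ranks $3$ and $4$,
\[
\varphi\colon U\otimes O(-\xi_2)\longrightarrow\bigoplus O(E_j)\big/\bigl(U+O(-\xi_1)\bigr).
\]
Let $\Gamma$ be the locus where $\varphi$ has rank at most $1$.

Fix a general $x'\in\PP^2$. For $x\in S\setminus\{x'\}$, let $g$ be the line through $x$ and $x'$. Let $g'$ be another line through $x'$, and $g''$ another line through $x$. The formulas
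\[
v_j=\frac{g'g''}{g}(q_j),\qquad w_j=\frac{g''}{g}(q_j)
\]
define a morphism $\iota\colon S\setminus\{x'\}\to X$, independent of the choices. The coordinates $v_j$ and $w_j$ have simple poles along the proper transform of the line $x'q_j$. Hence
\[
\iota^*E_j=h-e_j,\qquad\iota^*\xi_1=-2h,\qquad\iota^*\xi_2=-h .
\]
Since $-K_X=5\xi_1+7\xi_2+3\sum E_j$, we get $\iota^*(-K_X)=7h-3\sum e_j$, which has degree $-3$.

Multiplication by $g$ takes $U+Uw$ to $gU+g''U=\cC$. So $\iota^*\varphi$ has cokernel $\cR^*(h)$, and its kernel is $\langle g,g'\rangle\otimes O(h)\cong O(h)^{\oplus2}$. The derivative of $\varphi$ in a direction $(\dot v,\dot w)$ sends $g$ to $g\dot w$ and $g'$ to $g'\dot w-\dot v$. The line $g$ contains at most one $q_j$, and the other seven coordinates generate the cokernel. So the derivative maps onto $\operatorname{Hom}(\ker\varphi,\operatorname{coker}\varphi)$. It follows that $\Gamma$ is smooth of codimension $6$ along the image of $\iota$, and that
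\[
\iota^*N_\Gamma^*=\cR\oplus\cR .
\]
The kernel of $\varphi$ determines $x'$, and $w$ determines $x$. So as $x'$ varies these surfaces sweep out a $4$-dimensional component of $\Gamma$.

If $X$ were log Fano, \eqref{eq-klt} would give a section of $-kK_X$ of order $j<6k$ along this component. Pull back its leading term by $\iota$ and extend it over $x'$. The result is a nonzero section of $\Sym^j(\cR\oplus\cR)\otimes D$ with $\deg D=-3k$, contradicting Corollary \ref{cor-van}.
\end{proof}

\section{The classification}\label{sec-sum}

\begin{proof}[Proof of the Main Theorem]
The case $m=n$ is the known result recalled at the start, so let $m<n$. If $s\le n+1$, the statement is \cite[Theorem 1.2]{BMP} for $m=1$, and Lemma \ref{lem-red}(b),(c) for $m\ge2$. Assume from now on that $s\ge n+2$.

The varieties $X_{1,2,s}$ and $X_{1,3,s}$ with $s\le6$ are log Fano by \cite{GPP}. So are $X_{m,m+1,m+3}$, $X_{2,3,6}$, $X_{3,5,7}$ and $X_{1,5,7}$, by Theorems \ref{thm-adj}, \ref{thm-236}, \ref{thm-357} and \ref{thm-157}. The last two give $X_{2,4,6}$ and $X_{1,4,6}$, by Lemmas \ref{lem-red}(b) and \ref{lem-plane}. This covers all the listed cases.

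For the converse, Lemma \ref{lem-red}(a) lets us consider only the smallest excluded $s$ for each $(m,n)$.
\begin{itemize}
\item Let $m=1$. For $n=2,3,4$ use Theorem \ref{thm-1n7}, and for $n=5$ use Theorem \ref{thm-ell}. For $n\ge6$, the variety $X_{1,n,n+2}$ is not log Fano by Theorem \ref{thm-168} and Lemma \ref{lem-plane}.
\item Let $m\ge2$. By Lemma \ref{lem-red}(b) we may assume that $X_{0,m,s}$ is log Fano. Apart from $(3,4,7)$, this leaves
\[
(2,3,7),\ (4,5,8),\ (2,5,7),\ (2,6,8),\ (2,4,7),\ (4,6,8).
\]
These are excluded by Theorems \ref{thm-ell}, \ref{thm-2n}, \ref{thm-247} and \ref{thm-468}.\qedhere
\end{itemize}
\end{proof}

By \cite{BCHM}, every variety listed in the Main Theorem is a Mori dream space and has a rational polyhedral effective cone. Our arguments leave the following questions open.

\begin{question}
Is $X_{3,4,7}$ log Fano?
\end{question}

For factors of equal dimension, the log Fano and Mori dream properties are equivalent \cite{LP}. The variety of Theorem \ref{thm-168} is a natural test of this equivalence for mixed products.

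\begin{question}
Is $X_{1,6,8}$ a Mori dream space?
\end{question}

\begin{thebibliography}{GOST}\small
\bibitem[AM]{AM} C. Araujo, A. Massarenti, Explicit log Fano structures on blow-ups of projective spaces, Proc. Lond. Math. Soc. 113 (2016).
\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).
\bibitem[BMP]{BMP} M. Bolognesi, A. Massarenti, E. Poma, Cox rings of blow-ups of multiprojective spaces, arXiv:2308.11283.
\bibitem[Bou]{Bou} J.-F. Boutot, Singularit\'es rationnelles et quotients par les groupes r\'eductifs, Invent. Math. 88 (1987).
\bibitem[BK]{BK} M. Brion, S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.
\bibitem[CT]{CT} A.-M. Castravet, J. Tevelev, Hilbert's 14th problem and Cox rings, Compos. Math. 142 (2006).
\bibitem[DO]{DO} I. Dolgachev, D. Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque 165 (1988).
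\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves, in \emph{Complex projective geometry}, Cambridge Univ. Press, 1992.
\bibitem[FG]{FG} O. Fujino, Y. Gongyo, On canonical bundle formulas and subadjunctions, Michigan Math. J. 61 (2012).
\bibitem[GOST]{GOST} Y. Gongyo, S. Okawa, A. Sannai, S. Takagi, Characterization of varieties of Fano type via singularities of Cox rings, J. Algebraic Geom. 24 (2015).
\bibitem[GPP]{GPP} T. Grange, E. Postinghel, A. Prendergast-Smith, Log Fano blowups of mixed products of projective spaces and their effective cones, arXiv:2109.03736.
\bibitem[HW]{HW} N. Hara, K.-i. Watanabe, F-regular and F-pure rings vs. log terminal and log canonical singularities, J. Algebraic Geom. 11 (2002).
\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
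\bibitem[LP]{LP} J. Lesieutre, J. Park, Log Fano structures and Cox rings of blow-ups of products of projective spaces, Proc. Amer. Math. Soc. 145 (2017).
\bibitem[Mor]{Mor} D. Morrison, On K3 surfaces with large Picard number, Invent. Math. 75 (1984).
\bibitem[Muk]{Muk} S. Mukai, Geometric realization of T-shaped root systems and counterexamples to Hilbert's fourteenth problem, in \emph{Algebraic transformation groups and algebraic varieties}, Springer, 2004.
\bibitem[PP]{PP} E. Postinghel, A. Prendergast-Smith, Bilinear secants and birational geometry of blowups of $\PP^n\times\PP^{n+1}$, arXiv:2412.19364.
\bibitem[SS]{SS} K. Schwede, K. Smith, Globally $F$-regular and log Fano varieties, Adv. Math. 224 (2010).
\bibitem[SX]{SX} B. Sturmfels, Z. Xu, Sagbi bases of Cox--Nagata rings, J. Eur. Math. Soc. 12 (2010).
\end{thebibliography}
\end{document}
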